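\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp Sensitivity Analysis for Time-Varying Treatment Effects in Paired Censored Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A time-varying effect in matched pairs can be tested with the maximum of time-specific statistics built from Kaplan--Meier pseudo-observations. Under censoring, the hidden bias that is worst at one time need not be worst at another. We show that the bound of Lee and Lee (2024) can then fall on either side of the true worst-case $p$-value, and we replace it with a sharp formula. The formula holds for every amount of bias and every set of times, including a whole interval. Its error is $O(I^{-1/2}\log^{3/2}I)$ for $I$ pairs under a simple condition on the interval. We also construct a bound that is valid in finite samples and sharp up to any prescribed tolerance. For a fixed tolerance it takes quasi-polynomial time in general, and polynomial time under the same condition. Finally, we prove that inverse-polynomial accuracy is NP-hard.
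\end{abstract}

\section{Introduction}

\subsection{Motivating Example}

\citet{lee2024} studied social engagement and survival in 1,474 matched pairs from the Korean Longitudinal Study of Aging. They compared the two groups at seven follow-up times and used the largest standardized comparison, $M$, to test for an effect. Their sensitivity analysis rejects the null hypothesis when hidden bias can change the odds of treatment by a factor of $\Gamma=1.2$, but not when $\Gamma=1.25$.

Such a conclusion concerns the largest tail probability of $M$ that an unmeasured covariate can produce. Without censoring, the worst covariate favors the longer-lived member of each pair. With censoring, the member who has the higher score early in follow-up can have the lower score later. A covariate that inflates the early comparisons then deflates the late ones, and the worst case is a compromise between times. Lee and Lee noticed these reversals. They proposed a bound in which each time has its own worst covariate, and left its improvement as an open problem.

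\subsection{Our Contribution}

When the score differences in each pair all have one sign, a single allocation of the covariate is least favorable for all the statistics. This underlies the adaptive tests of \citet{rosenbaum2012} and \citet{howard2021}. For conflicting signs, \citet{fogarty2016} minimize the largest standardized deviate over the covariate and use a Bonferroni critical value. \citet{cohen2020} and \citet{heng2021} use critical values obtained from a separate optimization over correlation matrices. \citet{bekerman2026} add sample splitting, and \citet{frazier2026} allow confounding to differ between outcomes. These methods give asymptotically valid tests. To our knowledge, none evaluates the worst-case tail probability of a maximum such as $M$ when signs conflict.

We determine this probability. Theorem~\ref{thm:sharp} gives a Gaussian formula for it and identifies an asymptotically least favorable covariate. It contains Theorem~1 of \citet{lee2024} and replaces their Theorem~2, with no need for a fixed number of times or a nonsingular correlation matrix. The error bound rests on the central limit theorem of \citet{cckk2026}.

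Theorem~\ref{thm:finite} dispenses with the normal approximation. It uses the fact that each pair reverses at most once to approximate the exact worst case, however large the influence of individual pairs. Theorem~\ref{thm:hard} shows that a fully polynomial approximation scheme would imply $\mathrm P=\mathrm{NP}$. Section~\ref{sec:example} shows that the earlier bound can be conservative and can also fail to be an upper bound.

\section{Notation and Review}

\subsection{Notation: Time-Specific Scores}

There are $I$ pairs. Unit $j=1,2$ of pair $i$ has observed time $Y_{ij}$, which ends in an event or in censoring. At tied times, events precede censoring. Put $V_i=1$ if unit $i1$ is treated and $V_i=-1$ otherwise. Let $\hat K$ be the Kaplan--Meier estimator from all $2I$ units, and $\hat K_{-ij}$ the estimator without unit $ij$. The pseudo-observations \citep{andersen2003} and their differences are
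\[
q_{ij}(\tau)=2I\hat K(\tau)-(2I-1)\hat K_{-ij}(\tau),\qquad d_i(\tau)=q_{i1}(\tau)-q_{i2}(\tau).
\]
Take times $\tau_1<\dots<\tau_L$ with $\sigma_l^2=\sum_i d_i^2(\tau_l)>0$, and define
\[
x_{il}=\frac{d_i(\tau_l)}{\sigma_l},\qquad
M=\max_l\sum_i x_{il}V_i,\qquad
\bm\rho=\sum_i\bm x_i\bm x_i^T,\qquad
\delta=\max_{i,l}|x_{il}|,
\]
where $\bm x_i=(x_{i1},\dots,x_{iL})^T$. The scores change only at event times. A supremum over any set of times is therefore a maximum over at most $2I$ of them, and we assume $L\le 2I$.

The null hypothesis is that treatment changes no unit's record up to and including $\tau_L$. We condition on the potential outcomes, censoring times and covariates, so the $x_{il}$ are constants. No model for survival or censoring is used. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\subsection{Sensitivity Analysis for the Maximum}

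In the model of \citet{rosenbaum1987} with parameter $\Gamma\ge1$, the $V_i$ are independent and the odds of $V_i=1$ are $\Gamma^{w_i}$, for an unknown allocation $\bm w\in[-1,1]^I$. Thus $E(V_i)$ ranges over $[-\kappa,\kappa]$, where $\kappa=(\Gamma-1)/(\Gamma+1)$. Put $\nu=(1-\kappa^2)^{1/2}$. For thresholds $\bm m\in\mathbb R^L$, let
\[
P_{\bm w}(\bm m)=\Pr\nolimits_{\bm w}\Big(\sum_i x_{il}V_i\ge m_l\text{ for some }l\Big),\qquad
\bar p(\bm m)=\max_{\bm w\in[-1,1]^I}P_{\bm w}(\bm m).
\]
A scalar in place of a vector stands for the constant vector. Hence $\bar p(m)$ is the exact worst-case $p$-value when $M=m$ is observed. Unequal thresholds cover any other centering or scaling of the time-specific statistics.

Let $V_i^+$ be independent signs with mean $\kappa$. The bound proposed by \citet{lee2024}, with the joint law implied by their covariance formula, is
\begin{equation}\label{eq:old}
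p^+(m)=\Pr\Big(\max_l\sum_i|x_{il}|V_i^+\ge m\Big).
\end{equation}
Their Theorem~2 is a normal approximation to $p^+(m)$ for fixed $L$ as $\delta\to0$, with correlations $\rho^+_{kl}=\sum_i|x_{ik}x_{il}|$.

\section{Method}

\subsection{The Worst-Case $p$-Value over Any Set of Times}

For a probability vector $\bm\lambda$ on the $L$ times, let $w_i^{\bm\lambda}=1$ if $\bm\lambda^T\bm x_i\ge0$, and $w_i^{\bm\lambda}=-1$ otherwise. This allocation favors the unit with the larger time-averaged standardized score. Writing $\bm\Phi_{\bm\rho}$ for the $N(\bm 0,\bm\rho)$ distribution function, define
\begin{equation}\label{eq:new}
p^*(\bm m)=1-\min_{\bm\lambda}\ \bm\Phi_{\bm\rho}\left(\frac{\bm m-\kappa\sum_i w_i^{\bm\lambda}\bm x_i}{\nu}\right).
\end{equation}

\begin{theorem}\label{thm:sharp}
For all $I$, $L$, $\Gamma\ge1$ and $\bm m\in\mathbb R^L$,
\[
|\bar p(\bm m)-p^*(\bm m)|\le\mathcal E:=C\sqrt\Gamma\,\delta\log^{3/2}(2L).
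\]
If $\bm\lambda$ attains the minimum in \eqref{eq:new}, then $P_{\bm w^{\bm\lambda}}(\bm m)\ge\bar p(\bm m)-2\mathcal E$.
\end{theorem}

Since $p^*$ is continuous and nonincreasing, the test that rejects when $p^*(M)\le\alpha$ has worst-case size between $\alpha-\mathcal E$ and $\alpha+\mathcal E$. The correct correlation matrix is the randomization matrix $\bm\rho$ at every $\Gamma$. For fixed $L$ and $\Gamma$, the condition $\delta\to0$ suffices, and the minimum involves only $O(I^{L-1})$ distinct allocations.

The order $\delta$ cannot be improved. With one time and no censoring, $\bar p$ is a binomial tail with jumps of order $\delta$, while $p^*$ is continuous. The proof of Theorem~\ref{thm:sharp} uses no property of pseudo-observations, so the result also holds for other scores and for multiple outcomes.

\subsection{How the Scores Change over Time}

From now on, assume that at least two units have $Y_{ij}>\tau_L$. Relabeling within a pair does not change $\bar p$, so take $Y_{i1}\ge Y_{i2}$. Put
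\[
g_{il}=\frac{d_i(\tau_l)}{(2I-1)\hat K(\tau_l)},\qquad s_l^2=\sum_i g_{il}^2,\qquad
B=\frac{\sum_i\max_l g_{il}^2}{\min_l s_l^2}.
\]
Then $x_{il}=g_{il}/s_l$ and $B\ge1$. Let $a_i$ and $b_i$ be the first indices $l$ with $\tau_l\ge Y_{i2}$ and $\tau_l\ge Y_{i1}$, respectively, or $L+1$ if there is none.

\begin{lemma}\label{lem:shape}
There are numbers $A_1\ge\dots\ge A_L$, $\beta_i$ and $c_i$ such that
\[
g_{il}=0\quad(l<a_i),\qquad g_{il}=\beta_i-A_l\ge0\quad(a_i\le l<b_i),\qquad g_{il}=c_i\quad(l\ge b_i).
\]
Every nonzero $|g_{il}|$ or $|A_l-A_{l'}|$ lies in $[1/(8I^2),2]$.
\end{lemma}

Each row is thus nonnegative and nondecreasing until the second member of the pair leaves observation. It is constant afterward, and that constant may be negative.

\subsection{A Nearly Sharp Bound in Finite Samples}

For a given $\bm w$, the probability $P_{\bm w}$ can be simulated by tossing coins. The difficulty is the search over allocations. The next theorem reduces this search to a list. In statements about running time, inputs are rational and ``poly'' is a fixed polynomial in their length.

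\begin{theorem}\label{thm:finite}
For every $\Gamma\ge1$, $\bm m$ and $\eps\in(0,1/2]$, a list $\mathcal L\subset\{-1,1\}^I$ can be constructed deterministically in time
\[
\mathrm{poly}\cdot\exp\big[\{\min(B,\log 3I)/\eps\}^{C}\big]
\]
such that $\hat p(\bm m)=\max_{\bm w\in\mathcal L}P_{\bm w}(\bm m-\eps)+\eps$ satisfies
\[
\bar p(\bm m)\le\hat p(\bm m)\le\bar p(\bm m-\eps)+\eps .
\]
\end{theorem}

In particular, $\hat p(M)$ is a valid $p$-value at every sample size. There is no condition on $\delta$, so the times may begin at the very first event. When $\delta$ is small, the two theorems combine as follows.

\begin{corollary}\label{cor}
Let $I\to\infty$ with $\Gamma$ bounded. The following hold uniformly in $\bm m$.
\begin{enumerate}
\item[(i)] If $\delta\log^{3/2}(2L)\to0$ and $\eps=1/\log I$, then $0\le\hat p-\bar p\to0$, and the list is constructed in quasi-polynomial time.
\item[(ii)] Suppose that, for a fixed $\pi_0>0$, at least $\pi_0I$ pairs have one unit with an event by $\tau_1$ and the other observed beyond $\tau_L$. Then $B=O(1)$ and $|\bar p-p^*|=O(I^{-1/2}\log^{3/2}I)$. With $\eps=(\log I)^{-c}$, we have $0\le\hat p-\bar p\to0$, and the list is constructed in polynomial time.
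\end{enumerate}
\end{corollary}

\subsection{The Limit on Efficient Computation}

One would like the running time to be polynomial in $1/\eps$ as well. This is impossible unless $\mathrm P=\mathrm{NP}$, even for the statistic $M$ itself.

\begin{theorem}\label{thm:hard}
Fix a rational $\Gamma>1$. Given paired censored data, times $\tau_1,\dots,\tau_L$, a scalar $m$, and $1/\eps$ written in unary, it is NP-hard to find a number in $[\bar p(m)-\eps,\ \bar p(m-\eps)+\eps]$.
\end{theorem}

\section{Comparison with the Earlier Bound}\label{sec:example}

Take $k$ pairs of each of five kinds: events at times 1 and 2; events at 2 and 4; events at 1 and 4; both units censored at 3; both censored at 5. Let $(\tau_1,\tau_2)=(1,4)$. By \eqref{eq:U} in the Appendix, the first three kinds have rows $(a,0)$, $(0,-b)$ and $(a,-b)$ of $g$, with $a,b>0$. The other rows vanish. After relabeling the second kind, the nonzero rows of $\sqrt{2k}\,x$ are
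\[
(1,0),\qquad(0,1),\qquad(1,-1).
\]

First let $k=1$, $m=\sqrt2$ and $p=\Gamma/(1+\Gamma)$. The event $M\ge m$ is the union of $\{V_1=V_3=1\}$ and $\{V_2=1,V_3=-1\}$. It has probability $p$ when $w_1=w_2=1$. Therefore
\[
p^+(m)=p\{1-(1-p)^2\}<p\le\bar p(m),
\]
and \eqref{eq:old} fails to be an upper bound at every $\Gamma\ge1$.

Next let $k\to\infty$, and put $\gamma=\kappa\sqrt{2k}/\nu$ and $m=\nu(z+\gamma)$. Here $\rho_{12}=-1/2$ and $\rho_{12}^+=1/2$, so for bounded $\Gamma$,
\[
p^+(m)=1-\bm\Phi_{\bm\rho^+}(z,z)+o(1),\qquad
\bar p(m)=1-\bm\Phi_{\bm\rho}(z,z+\gamma)+o(1).
\]
At $z=0$, the first expression tends to $2/3$. The second tends to $1/2$ for fixed $\Gamma>1$, and to $5/6$ if $\Gamma\downarrow1$ fast enough that $\gamma\to0$. At $z=1.645$, these three limits are about $0.088$, $0.050$ and $0.100$. Errors in both directions therefore occur in large samples.

\section{Discussion}

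The worst-case $p$-value of the maximum test is attained, up to the error in Theorem~\ref{thm:sharp}, by a covariate that follows one weighted average of the time-specific scores. In finite samples it can be bounded to any tolerance, because each pair reverses at most once.

Two questions remain. First, we do not know whether a fixed tolerance can be reached in polynomial time when $B$ is unbounded; our bound there is quasi-polynomial. Second, the constants in Theorem~\ref{thm:finite} are large, so it is a complexity result and does not yet give a practical algorithm. For a few times, the low-dimensional formula \eqref{eq:new} is the natural one to use. We have not reanalyzed the Korean data.

\appendix
\section{Technical Proofs}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We use the dimension-based form of the bound of \citet{cckk2026}. Let $\bm S\in\mathbb R^L$ be a sum of independent centered vectors, each bounded by $b$ in maximum norm, and let every coordinate of $\bm S$ have variance one. If $\bm G$ is centered Gaussian with the same, possibly singular, covariance, then
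\begin{equation}\label{eq:clt}
|\Pr(\bm S\in R)-\Pr(\bm G\in R)|\le Cb\log^{3/2}(2L)\quad\text{for every rectangle }R.
\end{equation}
(Using \citet{cckk2022} instead gives the theorem with $\mathcal E=C\{\Gamma\delta^2\log^5(2LI)\}^{1/4}$.)

The probability $P_{\bm w}(\bm m)$ is affine in each $E(V_i)$, so its maximum is attained at a vertex $\bm w\in\{-1,1\}^I$. Such reductions to vertices are classical \citep{rk1990}. At a vertex, $\xi_i=V_i-\kappa w_i$ has mean zero and variance $\nu^2$, whatever the sign of $w_i$, and $|\xi_i|/\nu\le(1+\kappa)/\nu=\sqrt\Gamma$. Hence $\nu^{-1}\sum_i\bm x_i\xi_i$ has covariance $\bm\rho$ at every vertex. Put $\bm\mu(\bm w)=\kappa\sum_iw_i\bm x_i$ and $F(\bm\mu)=\bm\Phi_{\bm\rho}\{(\bm m-\bm\mu)/\nu\}$. By \eqref{eq:clt},
\[
\big|P_{\bm w}(\bm m)-1+F\{\bm\mu(\bm w)\}\big|\le\mathcal E\quad\text{at every vertex}.
\]

It remains to show that some $\bm w^{\bm\lambda}$ minimizes $F\{\bm\mu(\bm w)\}$ over the vertices. Let $\mathcal K$ be the convex hull of the finitely many points $\bm\mu(\bm w^{\bm\lambda})$. Suppose that $\bm\mu(\bm w)$ lies outside the closed convex set $\mathcal K-\mathbb R_+^L$. A separating hyperplane then gives a probability vector $\bm\lambda$ with
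\[
\bm\lambda^T\bm\mu(\bm w)>\bm\lambda^T\bm\mu(\bm w^{\bm\lambda})=\kappa\sum_i|\bm\lambda^T\bm x_i|,
\]
which is impossible. Thus $\bm\mu(\bm w)$ is coordinatewise below a point of $\mathcal K$. The function $F$ is nonincreasing and log-concave \citep{prekopa1973}, so $F\{\bm\mu(\bm w)\}\ge\min_{\bm\lambda}F\{\bm\mu(\bm w^{\bm\lambda})\}$. $\square$

\subsection{Proof of Lemma~\ref{lem:shape}}

Let $t_1<t_2<\cdots$ be the event times up to $\tau_L$. Suppose $n_r$ units are at risk at $t_r$ and $n_r'\ge2$ of them survive it. Put $f(n)=1-1/n$. Deleting one of these survivors multiplies the Kaplan--Meier factor $n_r'/n_r$ by $f(n_r')/f(n_r)$. Deleting a unit with an event at $t_r$ multiplies it by $1/f(n_r)$. Define
\[
A(\tau)=\prod_{t_r\le\tau}\frac{f(n_r')}{f(n_r)},\qquad U_r=\frac{A(t_r-)}{f(n_r)}=\frac{A(t_r)}{f(n_r')}.
\]
The ratio $\hat K_{-ij}(\tau)/\hat K(\tau)$ equals $A(\tau)$ for $\tau<Y_{ij}$. For $\tau\ge Y_{ij}$ it equals a constant $\beta_{ij}$, which is $A(Y_{ij})$ for a censored unit and $U_r$ for an event at $t_r$. Since $g_{il}$ is the ratio for unit $i2$ minus that for unit $i1$, the stated form holds with $A_l=A(\tau_l)$, $\beta_i=\beta_{i2}$ and $c_i=\beta_{i2}-\beta_{i1}$. We put $c_i=0$ if $b_i=L+1$. Moreover,
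\begin{equation}\label{eq:U}
U_1=\frac1{f(n_1)}>1,\qquad \frac{U_{r+1}}{U_r}=\frac{f(n_r')}{f(n_{r+1})}\ge1,
\end{equation}
with equality exactly when nobody is censored in $[t_r,t_{r+1})$. As $f\ge1/2$ here,
\[
\tfrac12\le\dots\le A(t_2)\le A(t_1)\le1<U_1\le U_2\le\dots\le2 .
\]
This gives $\beta_i-A_l\ge0$ for $a_i\le l<b_i$. Consecutive distinct members of the chain formed by the $A(t_r)$, $1$ and the $U_r$ have ratio $f(n)/f(n')$ or $1/f(n)$, with $2\le n,n'\le2I$. Such a ratio is at least $1+(2I)^{-2}$, which proves the last claim. $\square$

\subsection{Proof of Theorem~\ref{thm:finite}}

The upper inequality holds for any list. Fix a vertex $\bm w^*$ attaining $\bar p(\bm m)$. We must list a vertex $\hat{\bm w}$ with
\begin{equation}\label{eq:goal}
P_{\hat{\bm w}}(\bm m-\eps)\ge P_{\bm w^*}(\bm m)-\eps .
\end{equation}
Define the \emph{loss} of pair $i$ at time $l$ by $e_{il}(w)=\kappa(|g_{il}|-wg_{il})\ge0$. At a vertex, with $\xi_i=V_i-\kappa w_i$,
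\[
\sum_ix_{il}V_i-m_l=h_l-D_l(\bm w)+W_l,
\]
where
\[
h_l=\kappa\sum_i|x_{il}|-m_l,\qquad D_l(\bm w)=\frac1{s_l}\sum_ie_{il}(w_i),\qquad W_l=\sum_ix_{il}\xi_i .
\]
Hoeffding's inequality gives $\Pr(\sum_iu_i\xi_i>t\|\bm u\|)\le e^{-t^2/2}$ for every $\bm u$ and $t>0$.

We always list a vertex with zero loss at a time that maximizes $h_l$. If $\max_lh_l\ge K$ and $e^{-K^2/2}\le\eps$, this vertex has $P_{\bm w}(\bm m)\ge1-\eps$, and \eqref{eq:goal} holds. Each of the two constructions below specifies such a $K$, so we may assume that $h_l<K$ for all $l$. Constants $c$ are taken sufficiently small.

\subsubsection*{First construction: time $\mathrm{poly}\cdot\exp\{(B/\eps)^C\}$}

Separating a few large coefficients from many small ones is a standard device; see \citet{dask2014}. The step specific to this problem is the greedy choice of times.

\emph{Cells.} Let $0<\eta\le1/2$. Scan the times in order, opening a new cell whenever the column $g_{\cdot l}$ is farther than $\eta\min_{l'}s_{l'}$, in Euclidean norm, from the first column of the current cell. By Lemma~\ref{lem:shape}, row $i$ has total variation at most $3\max_l|g_{il}|$. Summing squared distances between consecutive first columns shows that there are $N\le10B/\eta^2$ cells $\mathcal C_1,\dots,\mathcal C_N$. Let $\bar s_k$ be the value of $s_l$ at the start of $\mathcal C_k$. Within that cell, $|s_l/\bar s_k-1|\le\eta$, and each column of $x$ is within $2\eta$ of the first.

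This bounds the covering numbers of the columns of $x$ at every scale. The sub-Gaussian entropy bound \citep[Corollary 2.2.8]{vw1996} therefore gives, at every vertex,
\[
E\max_k\max_{l,l'\in\mathcal C_k}|W_l-W_{l'}|\le C\int_0^{4\eta}\sqrt{\log(CB/u^2)}\,du\le C\eta\sqrt{\log(B/\eta)} .
\]
Take $\eta=c(\eps/B)^3$. By Markov's inequality,
\begin{equation}\label{eq:osc}
\Pr\Big(\max_k\max_{l,l'\in\mathcal C_k}|W_l-W_{l'}|>\eps/4\Big)\le\eps/4 .
\end{equation}

Put $K=1+\{2\log(4N/\eps)\}^{1/2}$. Let $l_k$ maximize $h_l-D_l(\bm w^*)$ over $\mathcal C_k$, with maximum $y_k$. Call $k$ \emph{active} if $y_k\ge-K$. In that case $|h_{l_k}|\le K$ and $D_{l_k}(\bm w^*)\le2K$. By \eqref{eq:osc}, and Hoeffding's inequality for the inactive cells,
\begin{equation}\label{eq:active}
P_{\bm w^*}(\bm m)\le\Pr\nolimits_{\bm w^*}\Big\{\max_{k\text{ active}}(W_{l_k}+y_k)\ge-\eps/4\Big\}+\eps/2 .
\end{equation}

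\emph{Search.} Call pair $i$ \emph{heavy} if $\max_l|x_{il}|>\delta_0:=c\eps^4/(N^3B)$, and \emph{light} otherwise. Since $\sum_i\max_lx_{il}^2\le B$, at most $B/\delta_0^2$ pairs are heavy. Let group $j$ consist of the pairs with $b_i\in\mathcal C_j$, where $\mathcal C_{N+1}=\{L+1\}$ is regarded as inactive. For $l\in\mathcal C_k$, $k\le N$, put
\[
D_{jk}(\bm w,l)=\bar s_k^{-1}\sum_{i\text{ in group }j}e_{il}(w_i).
\]
By Lemma~\ref{lem:shape}, this is constant in $l$ when $k>j$, and nondecreasing in $l$ when $k<j$.

Let $\theta=c\eps/N$. A \emph{guess} specifies the active set and the heavy coordinates of $\bm w^*$. For each active $k$ and each $j$, it also specifies $h_{l_k}$ rounded down to a multiple $\hat h_k$ of $\theta$, and $D_{jk}(\bm w^*,l_k)$ rounded up to a multiple $\hat D_{jk}$ of $\theta$. There are at most $\exp\{(B/\eps)^C\}$ guesses.

For each guess, process the groups $j=1,\dots,N+1$ in order. For group $j$, seek $w_i\in[-1,1]$, with the heavy coordinates as guessed, such that
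\[
D_{jk}(\bm w,\hat l_k)\le\hat D_{jk}\quad\text{for every active }k .
\]
For $k<j$, the time $\hat l_k$ has already been chosen. For $k>j$, its value does not matter. If $j$ is active, choose $\hat l_j$ to be the \emph{earliest} $l\in\mathcal C_j$ with $h_l\ge\hat h_j$ for which this linear program is feasible. Abandon the guess if any step fails.

For the correct guess, no step fails and $\hat l_k\le l_k$ for all active $k$. Indeed, if this holds for $k<j$, monotonicity shows that $\bm w^*$ is feasible for group $j$, with the time $l_j$ if $j$ is active.

Take an extreme point of each of the $N+1$ feasible sets. Each has at most $N$ fractional coordinates, all light. Round them to $\pm1$ and add the resulting $\hat{\bm w}$ to the list. For the correct guess and each active $k$,
\begin{align}
h_{\hat l_k}-D_{\hat l_k}(\hat{\bm w})
&\ge h_{l_k}-\theta-\frac{1+\eta}{1-\eta}D_{l_k}(\bm w^*)-2(N+1)\theta-2N(N+1)\delta_0\notag\\
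&\ge y_k-8\eta K-(2N+3)\theta-2N(N+1)\delta_0\ \ge\ y_k-\eps/4 .\label{eq:drift}
\end{align}
The slack in the last inequality allows the $\bar s_k$ to be replaced by rational approximations, so each linear program is solved in polynomial time.

\emph{Comparison.} Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to 1 on $(-\infty,-1/2]$ and to 0 on $[-1/4,\infty)$. Put $\psi(\bm z)=1-\prod_{k\text{ active}}\chi\{(z_k+y_k)/\eps\}$. Its third derivative in direction $\bm u$ is at most $C(N\|\bm u\|_\infty/\eps)^3$ in absolute value. Under $\bm w^*$ and $\hat{\bm w}$, the heavy $\xi_i$ have the same law and the light $\xi_i$ have the same first two moments. Replace the light ones one at a time, as in Lindeberg's argument. By Taylor's theorem, $E\psi\{(W_{l_k})_k\}$ changes by at most $C(N/\eps)^3\delta_0B\le\eps/4$ in total. Thus \eqref{eq:active} gives
\[
P_{\bm w^*}(\bm m)\le\Pr\nolimits_{\hat{\bm w}}\Big\{\max_{k\text{ active}}(W_{l_k}+y_k)\ge-\eps/2\Big\}+3\eps/4 .
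\]
Use \eqref{eq:osc} to pass from $l_k$ to $\hat l_k$, and then apply \eqref{eq:drift}. This proves \eqref{eq:goal}.

\subsubsection*{Second construction: time $\mathrm{poly}\cdot\exp(\Lambda^C)$, where $\Lambda=\log(3I)/\eps$}

We divide time recursively and round monotone profiles, as \citet{bansal2006} do for a deterministic packing problem. Here the recursion must carry probability laws. We bound the number of laws needed by importance sampling, in the manner of \citet{langberg2010}.

Repeat the last time until $L$ is a power of two, and ignore zero rows. Put
\[
K=\{2\log(16L/\eps)\}^{1/2},\qquad\eta=c\eps/K,\qquad\zeta=\eps/(64I^3).
\]
The dyadic subintervals of $\{1,\dots,L\}$ are the nodes of a binary tree. Attach pair $i$ to the smallest node containing $a_i$ and $\min(b_i,L)$. Its row is zero before that node and equals $c_i$ after it.

\emph{Step 1: partitioning a node.} We claim that each node can be partitioned into at most $d=\Lambda^{O(1)}$ intervals such that, for every such cell $\mathcal C$ and all $l,l'\in\mathcal C$,
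\begin{align}
\sum_i(g_{il}-g_{il'})^2&\le C_0\eta^2\sum_ig_{il}^2,\label{eq:adm}\\
\sum_i\max_{l''\in\mathcal C}e_{il''}(w_i^*)&\le(1+C_0\eta)\sum_ie_{il}(w_i^*).\label{eq:tight}
\end{align}
Here the sums run over the pairs attached to the node, and $C_0$ is absolute. This is trivial at a leaf.

Suppose first that, on some interval, every row has constant sign and the absolute values of all rows are monotone in the same direction. The sum of squares and the total loss are then monotone. Cut the interval so that each of them is zero or varies by a factor of at most $1+\eta^2$ on each cell. By Lemma~\ref{lem:shape}, $O(\eta^{-2}\log3I)$ cuts suffice. Both inequalities follow, using $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$. This argument applies directly to the left half of the node.

Let $l^\circ$ be the last time of the left half. Cut the right half into $O(\eta^{-1}\log3I)$ pieces on which $A_{l^\circ}-A_l$ is zero or varies by a factor of at most $1+\eta$. For $l^\circ<l<b_i$ we have $g_{il}=g_{il^\circ}+(A_{l^\circ}-A_l)$, a sum of nonnegative terms. On a piece starting at $l_0$, the entry $g_{il}$ is therefore within a factor $1+\eta$ of
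\[
g_{il_0}1(l<b_i)+c_i1(l\ge b_i).
\]
These two terms have disjoint supports, and the monotone argument applies to each. A common refinement proves the claim.

Call a partition of a node into at most $d$ intervals \emph{admissible} if it satisfies \eqref{eq:adm}. This can be checked without knowing $\bm w^*$.

\emph{Step 2: surrogates.} A \emph{surrogate} consists of a vertex $\bm w$ and an admissible partition of each node. Let $[u]$ be $u$ with its absolute value rounded up to a power of $1+\eta$, with $[0]=0$. For pair $i$, let $\mathcal C$ be the cell of its node containing $l$, treating the times before and after the node as two further cells. Put
\[
\tilde g_{il}=[g_{i,\max\mathcal C}],\qquad
\tilde e_{il}=2\kappa\Big[\max_{l'\in\mathcal C}(-w_ig_{il'})^+\Big]\ge e_{il}(w_i).
\]
The \emph{contribution} of pair $i$ at time $l$ is $\tilde g_{il}\xi_i-\tilde e_{il}$, and the \emph{baseline} is $s_l(h_l+\eps/2)$. Round each down to a multiple of $\zeta$. Let $\tilde T_l$ be the baseline plus all contributions. The \emph{value} of the surrogate is $\Pr_{\bm w}(\max_l\tilde T_l\ge0)$. We may assume $|m_l|\le\sqrt I+1$, so all partial sums lie on a grid of $O(I/\zeta)$ points.

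Summing \eqref{eq:adm} over nodes gives $\|\tilde g_{\cdot l}-g_{\cdot l}\|\le C\eta s_l$. With probability at least $1-\eps/4$, Hoeffding's inequality gives
\[
|W_l|\le K\quad\text{and}\quad\Big|\sum_i(\tilde g_{il}-g_{il})\xi_i\Big|\le C\eta Ks_l\quad\text{for all }l.
\]
On this event $\tilde T_l/s_l\le h_l-D_l(\bm w)+W_l+\eps$. So every surrogate has value at most $P_{\bm w}(\bm m-\eps)+\eps/4$.

Now take $\bm w^*$ with the partitions of Step 1. On the same event, $h_l-D_l+W_l\ge0$ implies $D_l\le2K$. By \eqref{eq:tight}, it then implies $\tilde T_l/s_l\ge\eps/2-C\eta K-(I+1)\zeta/s_l\ge0$, since $s_l\ge1/(8I^2)$. This surrogate has value at least $\bar p(\bm m)-\eps/4$. To prove \eqref{eq:goal}, it suffices to maximize the value to within $\eps/2$.

Given a partition of a node, define the \emph{type} of an attached pair to be $[c_i]$ together with the numbers $[g_{i,\max\mathcal C}]$ and $[\max_{l\in\mathcal C}(\pm g_{il})^+]$ for all cells $\mathcal C$. There are only $\Lambda^{O(1)}$ types. Indeed, a type is determined by the two cells containing $a_i$ and $\min(b_i,L)$, the six rounded numbers for those cells, $[c_i]$, and the position of $\beta_i$ among the $\Lambda^{O(1)}$ numbers $A_{\max\mathcal C}+u$, where $u$ runs over the possible rounded values. The joint law of the total contributions of the node's pairs depends on $\bm w$ only through the number of $w_i=1$ in each type. Fix one sign vector for each set of counts. This leaves $\exp(\Lambda^{O(1)})$ choices of partition and signs at each node.

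\emph{Step 3: the recursion.} A \emph{state} is a node, of depth $t$ say, with a partition $\Pi$ of it into at most $1+td$ intervals. A \emph{candidate} for this state specifies admissible partitions and signs throughout the subtree of the node. For $\mathcal C\in\Pi$, let $X_{\mathcal C}$ be the maximum over $l\in\mathcal C$ of the baseline plus the contributions of the subtree's pairs. Let $Y$ be the total contribution of those pairs at any time after the node, or zero if there is no such time. Put
\[
F(\bm z,y)=\Pr(X_{\mathcal C}\ge z_{\mathcal C}\text{ for some }\mathcal C\in\Pi,\ Y\le y),\qquad u(\bm z)=F(\bm z,\infty)+1/L .
\]
Let $\eps'=\eps/\{4(1+\log_2L)\}$. A second candidate, with corresponding $Y'$ and $F'$, \emph{covers} the first if $Y'$ has the law of $Y$ and $|F'(\bm z,y)-F(\bm z,y)|\le\eps'u(\bm z)$ for all $\bm z,y$.

Process the states from the leaves upward. For a state with partition $\Pi$, run through the choices at its node from Step 2. Refining $\Pi$ by the chosen partition determines a state for each child. Combine the choice with every pair of candidates retained for those two states. The three parts are independent, and the node's own contributions are constant on the refined cells. Hence the law of $(\bm X,Y)$ can be computed exactly from their three laws, each of which has $\exp(\Lambda^{O(1)})$ support points. Retain the new candidate unless one already retained covers it. At the root, return the retained candidate of largest value.

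\emph{Step 4: accuracy.} Start from a surrogate of maximum value. Give each node the state obtained by refining the partitions of its strict ancestors. Work upward one level at a time. After passing to the fixed representative sign vectors, the current candidate at each node of the level has been generated by the recursion. Replace it with a retained candidate that covers it. We show that each level changes the value by at most $2\eps'$.

Condition on the treatment assignments of the pairs attached to higher levels. Number the nodes of the level in time order. No crossing of zero occurs in node $j$ exactly when $\bm X_j<\bm z_j-Y_1-\dots-Y_{j-1}$ coordinatewise, for a fixed vector $\bm z_j$. Replace the candidates from last to first. When replacing the $j$th, condition also on the earlier subtrees, and put $\bm z=\bm z_j-Y_1-\dots-Y_{j-1}$.

The probability that no later node has a crossing is a nonincreasing function $H(Y_j)$ with values in $[0,1]$. The replacement preserves $EH(Y_j)$. On the grid, $H$ is a nonnegative combination of indicators $1(Y_j\le y)$ with total weight at most one. Thus $E\{1(\bm X_j<\bm z)H(Y_j)\}$ changes by at most $\eps'u(\bm z)$. Multiply by the indicator of no earlier crossing and average. The value changes by at most
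\[
\eps'\{\Pr(\text{the first crossing is in node }j)+1/L\},
\]
where the probability refers to the surrogate before this level was altered. These bounds sum to at most $2\eps'$. Over all levels, the loss is at most $\eps/2$.

\emph{Step 5: running time.} There are $\exp(\Lambda^{O(1)})$ states. It remains to show that each retains $\exp(\Lambda^{O(1)})$ candidates. The law of $Y$ is determined by the number of pairs with each value of $([c_i],w_i)$, so it has $\exp(\Lambda^{O(1)})$ possibilities.

For a given candidate, put
\[
\omega(\bm x)=\sum_{\mathcal C\in\Pi}\frac1{\max\{\Pr(X_{\mathcal C}\ge x_{\mathcal C}),1/L\}},\qquad \Omega=E\omega(\bm X).
\]
An upper tail probability evaluated at the variable itself is stochastically at least uniform, so $\Omega\le|\Pi|(1+\log L)$. Draw $n$ independent points from the law of $(\bm X,Y)$ tilted by $\omega/\Omega$, and give each the weight $\Omega/(n\omega)$. This gives an unbiased estimate $\hat F$ of $F$. If $x_{\mathcal C}\ge z_{\mathcal C}$ for some $\mathcal C$, then $\omega(\bm x)\ge1/u(\bm z)$. So $\hat F(\bm z,y)$ is an average of independent variables in $[0,\Omega u(\bm z)]$.

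Apply Hoeffding's inequality and a union bound over the grid of $(\bm z,y)$. For some $n=\Lambda^{O(1)}$, there is a sample with $|\hat F-F|\le\eps'u/8$ everywhere. Rounding its weights to multiples of $\eps'/(8nL)$ leaves an error of at most $\eps'u/4$. There are only $\exp(\Lambda^{O(1)})$ such rounded samples.

If two candidates share a rounded sample, then $|F-F'|\le\eps'(u+u')/4$. Taking $y=\infty$ gives $u'\le3u$, and hence $|F-F'|\le\eps'u$. If they also share the law of $Y$, each covers the other, so they cannot both be retained. This gives the required count. The samples are used only in this counting argument, and the algorithm is deterministic. $\square$

\subsection{Proof of Corollary~\ref{cor}}

Nazarov's inequality states that a centered Gaussian vector $\bm G\in\mathbb R^n$ with unit variances satisfies $\Pr(\bm G\le\bm z+a)-\Pr(\bm G\le\bm z)\le a(\sqrt{2\log n}+2)$ for all $\bm z$ and $a>0$ \citep{cck2017}. By Theorems~\ref{thm:sharp} and~\ref{thm:finite},
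\[
0\le\hat p(\bm m)-\bar p(\bm m)\le2\mathcal E+\eps+p^*(\bm m-\eps)-p^*(\bm m).
\]
Since $1/\nu\le\sqrt\Gamma$, the last difference is at most $C\eps\sqrt{\Gamma\log2L}$. This proves (i).

For (ii), let $t_r$ be the last event time up to $\tau_L$. The chain in the proof of Lemma~\ref{lem:shape} gives $|g_{il}|\le U_r-A(t_r)=U_r/n_r'\le2/(\pi_0I)$. Each of the specified pairs has $g_{il}\ge U_1-1\ge1/(2I)$ for every $l$. Hence $\delta\le4\pi_0^{-3/2}I^{-1/2}$ and $B\le16\pi_0^{-3}$, which give the rate and the running time.

The bound \eqref{eq:osc} also holds with $\nu\bm G$ in place of $\bm W$, where $\bm G\sim N(\bm0,\bm\rho)$. For any mean vector $\bm\mu$, keep only a maximizer of $\mu_l-m_l$ in each of the $N$ cells, and apply Nazarov's inequality to those coordinates. This gives $p^*(\bm m-\eps)-p^*(\bm m)\le C\eps\sqrt{\Gamma\log(B/\eps)}\to0$. $\square$

\subsection{Proof of Theorem~\ref{thm:hard}}

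We reduce from finding the size of a maximum cut in a simple graph, which is NP-hard \citep{garey1976}. Let the vertices be $1,\dots,k$, adding isolated vertices to make $k$ large. Constants in this proof may depend on $\Gamma$. For $j=1,\dots,2k$, put $r_j=\{k/(k+1)\}^{\min(j,k)}\in[1/e,1]$. Downward induction gives
\begin{equation}\label{eq:r}
\sum_{j>u}r_j=kr_u\qquad(u\le k).
\end{equation}

\emph{The data.} Divide follow-up into $2k$ consecutive blocks, each containing two analysis times. For $j\le k$, choose a time $t_j^*$ between the two analysis times of block $j$. For an edge $e=\{u<v\}$ and $\tau_l$ in block $j$, put
\[
\gamma_{el}=r_j\{1(t_u^*\le\tau_l)/r_u-1(t_v^*\le\tau_l)/r_v\}\in[-1,1].
\]
With $H=k^{25}$, $R=k^{66}$ and $F=k^{220}$, include the following pairs.
\begin{enumerate}
\item For each edge $\{u<v\}$, $H$ pairs with events at $t_u^*$ and $t_v^*$.
\item For each block, $R$ pairs with both events in the block, one before and one after its two analysis times.
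\item For each $l$, $R_l=\lfloor H\sum_e\gamma_{el}^2\rfloor$ pairs with one event just before and one just after $\tau_l$.
\item Pairs whose members are censored together, between blocks or after the last block, so that $\lfloor Fr_j\rfloor$ of these pairs are at risk throughout block $j$.
\end{enumerate}
The fourth kind has zero rows. The first three kinds comprise $n_0=O(k^{67})$ pairs.

In the notation of the proof of Lemma~\ref{lem:shape}, $A(\tau)=1+O(n_0/F^2)$, and $U_r=1+1/(2Fr_j)+O(n_0/F^2)$ for an event in block $j$. For $\tau_l$ in block $j$, the number $2Fr_jg_{il}$ is therefore within $O(n_0/F)$ of an \emph{ideal score}. This score is $\gamma_{el}$ for a pair of edge $e$, one for the $R$ pairs of block $j$ and the $R_l$ pairs of time $l$, and zero otherwise. Using the ideal scores changes each standardized statistic by $O(n_0^3/F)=O(k^{-19})$, for every assignment. For the ideal scores it is optimal to take $w_i=1$ on the second and third kinds, whose rows are nonnegative.

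\emph{The tail probability.} Consider such a vertex, and let $\theta_e\in[-1,1]$ be the average of $w_i$ over the pairs of edge $e$. The ideal sum of squares at time $l$ is $R+2R_l+O(1)$, and $R_l\le\sqrt R$. Thus $R+R_l$, divided by the square root of this sum, is $\sqrt R+O(R^{-1/2})$. The ideal standardized statistic at a time $\tau_l$ in block $j$ is consequently
\[
\kappa\sqrt R+\nu Z_j+\kappa k^{-8}\sum_e\theta_e\gamma_{el}+\text{remainder}.
\]
Here $Z_1,\dots,Z_{2k}$ are independent standardized binomial variables with $R$ trials. The remainder has second moment $O(R^{-1/2})=O(k^{-33})$. By Chebyshev's inequality, all $4k$ remainders are at most $k^{-11}$ in absolute value, except with probability $O(k^{-10})$.

Let $S_j$ be the larger value of $\sum_e\theta_e\gamma_{el}$ over the two times of block $j$, so that $|S_j|\le k^2$. Put $z=\sqrt{2\log k}$ and let $m'=\kappa\sqrt R+\nu z+O(k^{-11})$. By the univariate Berry--Esseen theorem and Taylor's theorem, the tail probability at $m'$ is
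\[
1-\prod_{j=1}^{2k}\Phi\Big(z-\frac{\kappa S_j}{\nu k^8}\Big)+O(k^{-10})
=1-\Phi(z)^{2k}+\vartheta\sum_jS_j+O(k^{-10}),
\]
uniformly over the vertices considered. Here $\vartheta=(\kappa/\nu)k^{-8}\Phi(z)^{2k-1}\Phi'(z)$. Since $\Phi(z)\ge1-1/(2k)$ and $\Phi'(z)=1/(k\sqrt{2\pi})$, we have $\vartheta\ge ck^{-9}$.

\emph{The cut.} Put $o_u=\sum_{v>u}\theta_{uv}-\sum_{v<u}\theta_{vu}$, summing over neighbors $v$ of $u$, and put $o_u=0$ for $u>k$. Then $\sum_uo_u=0$ and $S_j=r_j\sum_{u<j}o_u/r_u+o_j^+$. By \eqref{eq:r},
\[
\sum_jS_j=k\sum_uo_u+\sum_uo_u^+=\max_{\mathcal U\subset\{1,\dots,k\}}\sum_{u\in\mathcal U}o_u .
\]
For a fixed $\mathcal U$, the maximum of the last sum over $\bm\theta$ is the number of edges leaving $\mathcal U$, and it is attained with all $\theta_e=\pm1$. Therefore
\[
\bar p(m')=1-\Phi(z)^{2k}+\vartheta\cdot(\text{maximum cut size})+O(k^{-10}).
\]
Take $\eps=k^{-11}$ and a rational $m$ within $\eps$ of $\kappa\sqrt R+\nu z$. Any number in $[\bar p(m)-\eps,\bar p(m-\eps)+\eps]$ determines the maximum cut size to within $O(1/k)$, and hence exactly. The construction takes time polynomial in $k$. $\square$

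\end{document}
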